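# Moduli spaces of mirror projective polyhedra of arbitrary combinatorial type

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mirror projective polyhedron is a convex polyhedron of projective 3-space with a reflection in each face. Their moduli space, for prescribed dihedral angles, has been described for ecimahedra by Marquis and for cubes by Seo. We remove the hypothesis on the combinatorics. For every simple polyhedron with acute angles whose prismatic 3-circuits are hyperbolic, the moduli space is a connected manifold of the expected dimension with the integral homology of a point. Right angles are allowed on edges that belong only to tetrahedral blocks. We also prove that the moduli space is smooth whenever at most seven vertices carry three right angles.

## 1. Introduction

An open convex subset of real projective space is *divisible* if some discrete group of projective transformations acts on it properly with compact quotient. Many examples come from reflection groups. Poincaré's construction reflects a hyperbolic polyhedron, whose dihedral angles are submultiples of $\pi$, in its faces. Vinberg [Vin71] showed that one may start from a projective polyhedron instead. A face then no longer determines its reflection, and the construction acquires parameters.

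Let $\mathcal G$ be the graph of a simple polyhedron, with an angle in $(0,\pi/2]$ on each edge. The parameters form the moduli space $X_{\mathcal G}$ of mirror projective polyhedra realizing $\mathcal G$. Its expected dimension is $e_+-3$, where $e_+$ is the number of acute angles.

Choi [Cho06] studied the case where the underlying polyhedron is fixed. Marquis [Mar10] proved that $X_{\mathcal G}$ is a finite union of open balls when $\mathcal G$ is an *ecimahedron*, that is, an iterated truncation of the tetrahedron; see [CLM22] for higher dimensions. Seo [Seo26] recently proved that $X_{\mathcal G}$ is empty or a ball for Coxeter cubes, and Ko [Ko26] found families with $e_+\le3$ for which it is a point. To our knowledge, the results for other simple polyhedra are local. Choi and Lee [CL15] obtain a ball of dimension $e_+-3$ near the hyperbolic point of a weakly orderable polyhedron. The global smoothness theorem of Choi and Park [CP25] requires orderability, which forces a simple polyhedron to be an ecimahedron.

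We make no assumption on the combinatorics. Cutting $\mathcal G$ along its prismatic 3-circuits decomposes it into *blocks*, and the ecimahedra are the graphs whose blocks are all tetrahedra. In both statements below, $\mathcal G$ is neither a tetrahedron nor an exceptional prism, two cases covered by [Mar10].

**Theorem (3.1).** *Suppose that the prismatic 3-circuits of $\mathcal G$ are hyperbolic and that its non-tetrahedral blocks have no right angle. Then $X_{\mathcal G}$ is a nonempty connected smooth manifold of dimension $e_+-3$ with the integral homology of a point.*

**Theorem (3.3).** *If at most seven vertices of $\mathcal G$ carry three right angles, then $X_{\mathcal G}$ is empty or a smooth manifold of dimension $e_+-3$.*

The number seven is optimal. The first theorem applies to every compact hyperbolic Coxeter polyhedron whose right angles lie on triangular faces. Its conclusion is homological: we do not prove that $X_{\mathcal G}$ is a ball, so the results of [Mar10, Seo26] remain more precise where they apply.

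Section 2 contains definitions and tools. Section 3 states the results and proves the second theorem by Cauchy's method of counting sign changes, used for related problems by Andreev [And70] and Schramm [Sch92]. Section 4 proves the first theorem. It uses the Tutte–Maxwell parametrization of polytopes [RG96] and Marquis's gluing construction. Section 5 gives examples.

## 2. The notion of mirror projective polyhedron

### 2.1. Convex polygons and sign changes

A *polygon* is the cone $F\subset\mathbb R^3$ over a convex polygon. Its vertices are vectors, and its sides are linear forms $a_1,\dots,a_k$, nonpositive on $F$ and cyclically ordered. Sign changes are counted cyclically, ignoring zeros. Since the $a_i$ are the vertices of the dual polygon, we have:

**(P)** *If the sides are divided into two arcs, one possibly empty, some vector is positive on the first and negative on the second. Hence a nontrivial linear relation between the sides, or between the vertices, has at least four sign changes.*

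In particular, any four sides in cyclic order satisfy a relation
$$t_1a_1+t_3a_3=t_2a_2+t_4a_4,\qquad t_i>0. \tag{1}$$
A vector $w$ *faces* the side $j$ if $a_j(w)>0$ and $a_{j\pm1}(w)\le0$. By (1), all other sides are then negative on $w$.

**Lemma 2.1.** *Let $p_1,\dots,p_\ell$, with $\ell\ge2$, be distinct consecutive vertices. Let $\gamma\ne0$ be a form vanishing at $p_1$ and $p_\ell$, nonnegative at the $p_i$ and nonpositive at the other vertices. Let $w$ face a side $j$ other than $p_1p_2,\dots,p_{\ell-1}p_\ell$. Then $\gamma(w)\le0$. Equality requires that $\ell=2$ and that $j$ be adjacent to $p_1p_2$.*

*Proof.* Suppose that $j$ ends at $p_1$, and let $i$ be the side $p_1p_2$. Then $\gamma$ is a positive multiple of $a_i(p_\ell)a_j-a_j(p_\ell)a_i$, and $a_i(p_\ell)<0$ if $\ell\geq3$. This gives the claim, and the case of $p_\ell$ is symmetric. For any other $j$, the inequality $\gamma(w)\ge0$ would put $w$ in the cone spanned by the $p_i$, hence in $F$. ∎

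**Lemma 2.2 (Cauchy).** *Put signs on the edges of a connected simple plane graph with at least three vertices, and let $c_v$ be the number of sign changes around $v$. Then $\sum_v(4-c_v)\ge8$.*

*Proof.* A face with $n$ sides has at most $2n-4$ sign changes. By Euler's formula these bounds add up to $4N-8$, where $N$ is the number of vertices. ∎

### 2.2. Mirror polyhedra and labelled graphs

We follow [Mar10]. A *labelled graph* $\mathcal G$ is the graph of a simple polyhedron, with set of faces $S$, together with an angle $\theta_e\in(0,\pi/2]$ on each edge. Put $\mu_e=4\cos^2\theta_e$.

We mostly work with the dual triangulation $K$, whose vertex set is $S$. A *3-circuit* is a cycle of length three in $K$. It is *prismatic* if it is not a triangle of $K$, and *hyperbolic* if its angles add up to less than $\pi$. An *exceptional prism* is a triangular prism with right angles on all edges of both bases.

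Let $V=\mathbb R^4$. A *mirror polyhedron realizing $\mathcal G$* is a properly convex polyhedron $P=\{\alpha_s\le0,\ s\in S\}$ of the projective sphere of $V$, with graph $\mathcal G$, together with reflections $\mathrm{Id}-\alpha_s\otimes v_s$, where $\alpha_s(v_s)=2$. The vectors $v_s$ are the *poles*. Put $x_{st}=-\alpha_s(v_t)$. For adjacent $s,t$ we require
$$x_{st}=x_{ts}=0\ \text{ if }\theta_{st}=\tfrac\pi2,\qquad x_{st},x_{ts}>0\ \text{ and }\ x_{st}x_{ts}=\mu_{st}\ \text{ otherwise}.$$

The $\alpha_s$ are the vertices of the dual polytope $P^*$, whose boundary is $K$. If $s,t$ are not adjacent, convexity gives a relation
$$\alpha_t+c\,\alpha_s=\sum_{r\text{ adjacent to }s}c_r\alpha_r,\qquad c>0,\quad c_r\ge0. \tag{2}$$
Evaluating on $v_s$ gives $x_{ts}>0$, as in [Mar10].

### 2.3. The moduli space

The space $X_{\mathcal G}$ is the quotient of the set of such families $(\alpha_s,v_s)$ by $\mathrm{SL}^\pm_4(\mathbb R)\times\mathbb R_{>0}^S$, where the second factor rescales the pairs $(\alpha_s,v_s)$. If $\mathcal G$ is not a tetrahedron, this group already acts freely and properly on the families $(\alpha_s)$; see [CP25]. A 3-circuit $\Gamma=\{1,2,3\}$ without right angle has Marquis's invariant
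$$R_\Gamma=\log\frac{x_{12}x_{23}x_{31}}{x_{21}x_{32}x_{13}}.$$

### 2.4. Negligible spaces

Coefficients are integers. A space is *acyclic* if it has the homology of a point. A locally compact space is *negligible* if its compactly supported cohomology $H^*_c$ vanishes; an interval $[a,b)$ is an example. We use three standard consequences of the Leray spectral sequence, the Mayer–Vietoris sequence and Poincaré duality [KS90, Ch. II–III].

* **(N1)** If all fibres of a continuous map are negligible, so is its source.
* **(N2)** Let $B_1,\dots,B_k$ be closed in $Y$. If $Y$ and all intersections of the $B_i$ are negligible, so is $Y\setminus\bigcup B_i$.
* **(N3)** A submersion $\pi$ with acyclic fibres induces an isomorphism in homology. If the manifolds are oriented, a locally closed set $Y$ is negligible exactly when $\pi^{-1}(Y)$ is.

## 3. Presentation of the results

### 3.1. Blocks

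A prismatic 3-circuit cuts $K$ into two discs. Closing each with a triangle gives two labelled graphs. Doing this for all prismatic 3-circuits gives the *blocks* of $\mathcal G$. They have no prismatic 3-circuit and are assembled along a tree. Every simple polyhedron without prismatic 3-circuit can occur as a block.

### 3.2. Statement of the results

**Theorem 3.1.** *Let $\mathcal G$ be a labelled graph that is neither a tetrahedron nor an exceptional prism. Suppose that*

1. *every prismatic 3-circuit is hyperbolic;*
2. *every block is a tetrahedron or has no right angle.*

*Then $X_{\mathcal G}$ is an acyclic smooth manifold of dimension $e_+-3$.*

By Andreev's theorem [And70], a compact hyperbolic polyhedron with non-obtuse angles is simple, satisfies condition 1, and is not an exceptional prism. The edges of a triangular face belong only to a tetrahedral block. We obtain:

**Corollary 3.2.** *Let $\mathcal G$ be the labelled graph of a compact hyperbolic polyhedron with non-obtuse angles, other than a tetrahedron, whose right angles all lie on triangular faces. Then $X_{\mathcal G}$ is an acyclic manifold of dimension $e_+-3$. In particular, every mirror polyhedron realizing $\mathcal G$ can be deformed to the hyperbolic one.*

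**Theorem 3.3.** *Let $\mathcal G$ be a labelled graph that is neither a tetrahedron nor an exceptional prism, with at most seven vertices carrying three right angles. Then $X_{\mathcal G}$ is empty or a smooth manifold of dimension $e_+-3$.*

We begin with the easier of the two theorems.

### 3.3. Proof of Theorem 3.3

**Lemma 3.4.** *Suppose that $\mathcal G$ is not a tetrahedron, an exceptional prism or the right-angled cube. Then every nontrivial relation modulo $v_s$ between the poles of the neighbours of $s$ has at least four sign changes.*

*Proof.* Such a relation is a relation between the vectors $v_t+\frac12x_{st}v_s\in\ker\alpha_s$. The vector with index $t$ faces the side $t$ of the face $s$, since $\mu_{st}<4$.

If there are exactly two sign changes, divide the sides into two arcs accordingly. If one arc is a single side $t$, applying $\alpha_t$ gives a contradiction. Otherwise Lemma 2.1, applied to both arcs, gives a form separating them strictly, which is again a contradiction.

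If there is no sign change, we get a relation $\sum_{t\in T}y_tv_t=0$ with all $y_t>0$. Every face outside $T$ is then perpendicular to every face of $T$. If the faces of $T$ are pairwise adjacent, then $|T|\ge3$ because $\mu<4$, so $\mathcal G$ is a tetrahedron or an exceptional prism.

Otherwise $T$ contains two non-adjacent faces. The corresponding form (2) is nonpositive on all poles, hence zero on those of $T$. So these two faces are perpendicular to all the others, and $P$ is a prism having them as bases. It has at least four lateral faces, whose poles lie in a vector plane. Three consecutive lateral poles therefore satisfy a relation, which has no sign change by the previous case. The same argument now shows that two lateral faces are perpendicular to all the others. Thus $\mathcal G$ is the right-angled cube. ∎

*Proof of Theorem 3.3.* Let $e_2$ be the number of right angles. There are $8|S|$ unknowns and $|S|+e_++2e_2$ equations, the group has dimension $15+|S|$, and $e_++e_2=3|S|-6$. It therefore suffices to show that the equations have independent differentials.

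A relation between the differentials is a matrix $\Omega$, supported on the diagonal and on the edges of $K$, such that
$$\sum_t\Omega_{st}v_t=0,\qquad\sum_s\Omega_{st}\alpha_s=0,$$
and such that $\Omega_{st}$ and $\Omega_{ts}$ have the same sign on acute edges. It is enough to show that the off-diagonal entries vanish, and we ignore the diagonal from now on. By (P) and Lemma 3.4, each nonzero row or column has at least four sign changes.

Let $G$ be a connected component of the graph of edges carrying a nonzero entry. Give an arbitrary sign to each zero entry on $G$ whose row and column are both nonzero. This destroys no sign change. Let $G'\subset G$ consist of the edges that now carry two signs, and let $N,N'$ be the numbers of vertices of $G,G'$. The total number $c$ of sign changes is at least $4N+4N'$.

Call two consecutive signs of a row or column a *pair*. Each pair lies in a face $D$ of $G'$. Writing $n_F$ for the number of sides of a face, $D$ contains $n_D+\sum_{F\subset D}n_F$ pairs, where $F$ runs over the faces of $G$.

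A triangular face $stu$ of $G$ with an acute edge $st$ contains a pair without sign change. Indeed, if row $u$ is nonzero, the sequence $\Omega_{ts},\Omega_{us},\Omega_{ut},\Omega_{st}$ consists of three pairs and its ends have the same sign. The case of column $u$ is symmetric.

A 3-circuit $\{1,2,3\}$ with three right angles is not prismatic. Otherwise a positive combination of two forms from opposite sides would equal $\sum a_i\alpha_i\neq0$ with $a_i\ge0$, and evaluation on $v_i$ would give $a_i\le0$. So at most seven triangular faces of $G$ have no acute edge. If $b_D$ of them lie in $D$, the number of sign changes in $D$ satisfies
$$c_D\le n_D+\sum_{F\subset D}(2n_F-4)+b_D.$$

If $N'\le2$, this gives $c\le N'+4N-1$, a contradiction. If $N'\ge3$, we claim that
$$c_D\le(2n_D-4)+\sum_{F\subset D}(2n_F-4)+2b_D.$$
This is clear if $n_D\ge4$ or $b_D\geq1$. In the remaining case it holds because $c_D$ is even, each entry belonging to an even number of pairs of $D$. Summing gives $c\le4N'+4N-16+14$, again a contradiction. ∎

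## 4. Proof of the main result

### 4.1. Plan of the proof

The main step concerns a single block.

**Proposition 4.1.** *Suppose that $\mathcal G$ is not a tetrahedron and has no prismatic 3-circuit and no right angle. Let $\Gamma=\{1,2,3\}$ be a triangle of $K$. Then $R_\Gamma:X_{\mathcal G}\to\mathbb R$ is a submersion with acyclic fibres.*

We keep these hypotheses through §4.7. The proof of Theorem 3.1 has four steps.

1. We replace the angle equations by inequalities. The problem becomes to show that certain sets, indexed by signed subgraphs of $K$, are negligible (§4.4).
2. A sign count (§4.3) shows that each of these sets is either a union of half-open segments, or imposes conditions almost all around a disc of $K$.
3. In the second case we deform the part of $P^*$ spanning this disc, with bounds that survive its degenerations (§§4.5–4.7).
4. We glue the blocks (§4.8).

### 4.2. Tutte coordinates

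Form $\hat K$ by inserting a vertex $o_1$ in the triangle $\{1,2,3\}$, then $o_2$ in $\{o_1,2,3\}$, then $o_3$ in $\{o_1,o_2,3\}$. Fix a plane triangle with corners $o_1,o_2,o_3$. Consider a straight-line drawing $(y_a)$ of $\hat K$ in this triangle, together with a convex function $h$ that vanishes on the boundary and whose domains of linearity are exactly the triangles $\Delta$ of the drawing. Let $g_\Delta$ be the gradient of $h$ on $\Delta$.

For an inner edge $e=ab$, with $\Delta$ on its left and $\Delta'$ on its right, put $y_e=y_b-y_a$ and $g_e=g_\Delta-g_{\Delta'}$. We use the same notation for other functions of vertices or triangles. With $\perp$ denoting a quarter turn, we have
$$g_e=c_e\,y_e^\perp\ \text{ with }c_e>0,\qquad\sum_bc_{ab}(y_b-y_a)=0\ \text{ at each inner vertex }a. \tag{3}$$
We call $c_e$ the *conductance* of $e$. The second equation says that $y$ is *harmonic*.

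By the theorems of Tutte and Maxwell [RG96, §§12–13], every family of positive conductances comes from exactly one pair $(y,h)$, which depends rationally on it. So the positive orthant $\mathcal T$ of conductances is diffeomorphic to the open set of these pairs.

For $c\in\mathcal T$, put $\alpha_a=(1,y_a,h_a)\in V^*$, where $h_a=h(y_a)$. The forms $\alpha_s$, $s\in S$, define a polyhedron with graph $\mathcal G$. To recover $c$ from its projective class, one chooses in turn $o_1$, $o_2$, $o_3$, a centre of projection beyond the facet $o_1o_2o_3$ only, a plane at infinity through this centre, and a vertical scale. Each choice ranges over a nonempty open convex set. Thus the map from $\mathcal T$ to the space of projective classes is a submersion with acyclic fibres.

### 4.3. The counting lemma

Let $H$ be a nonempty set of signed edges of $K$ not belonging to $\Gamma$. Draw the graph $\bar H=H\cup\Gamma$ with $\Gamma$ as outer face. A *gap* is a corner of $\bar H$ that contains at least one edge of $K$ in its interior. Suppose that some gaps are declared *blocked*. Around each vertex of $\bar H$ outside $\Gamma$, read the signs of the edges, inserting a minus sign for each blocked gap.

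**Lemma 4.2.** *One of the following holds.*

1. *Some vertex of $\bar H$ outside $\Gamma$ has at most two sign changes.*
2. *Some bounded face of $\bar H$ is bounded by a simple cycle of length at least four, and all its corners are blocked, with at most one exception or two consecutive ones.*

*Proof.* Suppose that both fail. A triangular face has no gap, since $K$ has no prismatic 3-circuit and $H\neq\varnothing$. So the condition on corners in alternative 2 fails for triangular faces too.

We shall declare some vertices *inactive*, including those of $\Gamma$. A corner has weight $0$ at an inactive vertex. Elsewhere its weight is the number of sign changes it contributes. This is $2$ for a blocked gap between two positive edges, $1$ between edges of opposite signs, and $0$ otherwise.

Consider a bounded face whose boundary is a simple cycle with $n$ edges, $k$ of them in $\Gamma$. Its weight is at most $2n-4-k$:

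* If $k=2$, three corners are inactive.
* If $k=1$, two consecutive corners are inactive, and the others are not all blocked.
* If $k=0$ and the weight exceeds $2n-4$, at most one corner is inactive. If there is one, at most one active corner has weight less than $2$; it has weight $1$ and is joined to the inactive corner by a negative edge. If there is none, the weight is even. The corners of weight less than $2$ are then at most one corner or the two ends of a negative edge. Both cases give alternative 2.

Suppose that $\bar H$ is 2-connected, with $N$ vertices, and let only the vertices of $\Gamma$ be inactive. Euler's formula gives $4(N-3)\le(4N-10)-3$, which is false.

Otherwise, among the simple closed curves that meet $\bar H$ in at most one vertex and enclose some edges, none of them in $\Gamma$, choose one enclosing the fewest. The enclosed graph is not a single edge, since alternative 1 fails. By minimality it is 2-connected, say with $N$ vertices. Declare inactive the vertex on the curve, or any outer vertex if there is none. The outer face, with $n$ corners, has weight at most $2n-2$. Thus $4(N-1)\le(4N-8)+2$, which is false. ∎

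### 4.4. Reduction to the cap lemma

Let $D$ be a disc of $K$ not containing the triangle $\Gamma$, bounded by a simple cycle $j_1,\dots,j_n$ with $n\ge4$. We call this cycle the *rim*, and write $j^\pm$ for the neighbours of $j$ on it. A *spoke* at a rim vertex $j$ is an edge of $D$ at $j$ that is not on the rim. Let $J$ be a set of rim vertices containing $j_2,\dots,j_{n-1}$, each of which has a spoke.

**Lemma 4.3 (cap lemma).** *Fix the forms $\alpha_a$ for all vertices of $\hat K$ not interior to $D$, and fix vectors $v_j$, $j\in J$, with*
$$\alpha_j(v_j)>0>\alpha_{j^\pm}(v_j). \tag{4}$$
*Consider the $c\in\mathcal T$ giving these forms for which each $j\in J$ has a spoke $jl$ with $\alpha_l(v_j)\ge0$. They form a negligible set.*

*Proof of Proposition 4.1.* Fix $r\in\mathbb R$ and put $m_{st}=x_{st}x_{ts}$. Let $Z$ be the set of $(c,v)\in\mathcal T\times V^S$ such that

* $\alpha_s(v_s)=2$ for all $s$, and $x_{st}>0$ for all adjacent $s,t$;
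* $m_e=\mu_e$ on the edges of $\Gamma$, and $R_\Gamma=r$.

For fixed $c$, each $v_s$ with $s\notin\Gamma$ ranges over a nonempty open convex subset of an affine space. The logarithms of the six $x_{st}$ of $\Gamma$ range over a plane. Once they are fixed, each of $v_1,v_2,v_3$ ranges over an open half-line. By (N3), $Z$ is an acyclic manifold.

Let $E$ be the set of edges of $K$ outside $\Gamma$. The functions $\log m_e$, $e\in E$, have independent differentials with respect to $(v_s)_{s\notin\Gamma}$. Indeed, by (P), a relation would define a signed graph contradicting Lemma 4.2 with no blocked gap. Hence $R_\Gamma$ is a submersion, and
$$X_r=\{m_e=\mu_e\text{ for all }e\in E\}$$
is a closed orientable submanifold of $Z$ of codimension $|E|$. By §4.2 and (N3), it suffices to show that $X_r$ is acyclic.

For a nonempty set $H\subset E$ with signs $\epsilon_e$, put
$$Y_H=\{\epsilon_e(m_e-\mu_e)\ge0\text{ for all }e\in H\}\subset Z.$$
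We claim that $Y_H$ is negligible. By (N3) we may forget the poles $v_l$ with $l\notin\bar H$. What remains is $Y_0\setminus\bigcup B_\gamma$. Here $Y_0$ is defined by $\alpha_j(v_j)=2$, by $R_\Gamma=r$ and by the conditions on the edges of $\bar H$. For a gap $\gamma$ at $j$, the closed set $B_\gamma\subset Y_0$ is defined by requiring $x_{lj}\le0$ for some edge $jl$ in $\gamma$.

By (N2), it suffices to treat the intersection of the $B_\gamma$ over any set of gaps, the empty set giving $Y_0$. Declare these gaps blocked and apply Lemma 4.2.

In alternative 1, let $j$ be the vertex, and fix all variables except $v_j$. By (P), there is a direction in $\ker\alpha_j$ along which $x_{ij}$ increases for positive edges $ij$, and decreases for negative edges and for edges in blocked gaps. The conditions on $v_j$ have the forms
$$x_{ij}\ge\text{const},\qquad0<x_{ij}\le\text{const},\qquad\min_lx_{lj}\le0,$$
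and there is at least one. On a line with the chosen direction, each defines an interval $[a,b)$ with $a$ finite. Their intersection is empty or of the same form, and (N1) applies.

In alternative 2, let $D$ be the face, and fix the poles and all forms not interior to $D$. The only conditions involving the remaining forms are the blocked gaps of $D$. Lemma 4.3 and (N1) apply. This proves the claim.

Now impose the equations $m_e=\mu_e$ one at a time. Each is the intersection of two closed inequalities whose union is no condition at all. By Mayer–Vietoris and induction, a set defined by some of the equations and at least one inequality, on distinct edges, is negligible. The same sequence then shows that, in the absence of inequalities, each new equation shifts $H_c^*$ by one degree. Hence $H^i_c(X_r)\cong H^{i+|E|}_c(Z)$, and Poincaré duality gives $H_*(X_r)\cong H_*(Z)$. ∎

### 4.5. The cap lemma and a uniform estimate

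We cannot construct a suitable flow that fixes the rim exactly, but one that moves it arbitrarily slowly is enough. This idea is modelled on the non-characteristic deformation lemma of [KS90].

Let $M$ be the open set of triples $(c,\kappa,v)$, where $c\in\mathcal T$, the $v_j$ satisfy (4), and $\kappa$ assigns to each rim edge a number $0<\kappa_e<c_e$. Let $q$ be the map that records $\kappa$, $v$ and the variable forms not interior to $D$. Its image is open in a Euclidean space.

For $j\in J$, let $u_j$ be the unit vector killed by $\alpha_j$ and $\alpha_{j^\pm}$ such that $\alpha_l(u_j)>0$ for all spokes $jl$. It exists by convexity of the face $j$. Put
$$\tau_j=\max_{\text{spokes }jl}\frac{\alpha_l(v_j)}{\alpha_l(u_j)},\qquad w_j=v_j-\tau_ju_j.$$
Then $w_j$ satisfies (4), and $\alpha_l(w_j)\le0$ for all spokes $jl$. We write $\dot\tau_j$ for the one-sided derivative.

**Lemma 4.4.** *Let $L\subset q(M)$ be compact and let $T,\delta>0$. There is a constant $A$ such that, at each point of $W=\{q\in L,\ 0\le\tau_j\le T\text{ for all }j\}$, some tangent vector satisfies:*

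* *(a) $|\dot c_e|\le Ac_e$ for all $e$, $\dot c_e\ge0$ on the rim, and $\dot\kappa=0$;*
* *(b) $|\dot q|<\delta$;*
* *(c) $\dot\tau_j<0$ for all $j\in J$, and $\sum_j\dot\tau_j<-1$.*

*Proof of Lemma 4.3.* Put $Y=\{\tau_j\ge0\text{ for all }j\}\subset M$. It suffices to show that the fibres of $q|_Y$ are negligible, since (N1) and (N3) then remove $\kappa$.

Suppose not. By Hardt's theorem [BCR98, Thm. 9.3.2], the semialgebraic map $q|_Y$ is trivial over the strata of a finite stratification. Take a stratum $\Sigma$ of maximal dimension among those whose fibres are not negligible. Around a generic point of $\Sigma$, choose open sets $B\Subset B'\Subset q(M)$ that meet $\Sigma$ in open discs and avoid the other such strata. Then
$$H_c^*(Y\cap q^{-1}B)\to H_c^*(Y\cap q^{-1}B')$$
is an isomorphism of nonzero groups. By duality, so is
$$H_*(q^{-1}B,\ q^{-1}B\setminus Y)\to H_*(q^{-1}B',\ q^{-1}B'\setminus Y). \tag{5}$$

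Take a relative cycle on the left, and let $T>0$ bound the $\tau_j$ on its support. Put $t_0=nT+1$ and $L=\overline{B'}$, and choose $\delta$ with $\delta t_0<\operatorname{dist}(B,\partial B')$.

Extend each vector of Lemma 4.4 as a constant in the coordinates $(\log c,\kappa,v)$. It satisfies (a)–(c) nearby, since $\dot\tau_j$ is upper semicontinuous. As $\dot\tau_j$ is sublinear in the vector, a partition of unity gives a smooth field on $M$ that satisfies (a), (b) and $\dot\tau_j\le0$ everywhere, and (c) on $W$.

By (a) and (b), its trajectories from $q^{-1}B$ exist and remain in $q^{-1}B'$ up to time $t_0$. They never enter $Y$. By (c), those starting on the cycle have left $Y$ at time $t_0$. Hence (5) is zero, a contradiction. ∎

### 4.6. Deforming a degenerate cap

Suppose that Lemma 4.4 fails. For each integer $k$, choose a point of $W$ at which $A=k$ does not work. After extraction, all the quantities $q,\alpha_a,g_\Delta,\tau_j,w_j$ converge, and each $c_e$ converges in $[0,\infty]$. The gradients are bounded because $h$ is convex and the three triangles along the outer boundary are recorded by $q$. In this subsection, symbols denote limits.

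Let $\Pi$ be the convex hull of the $\alpha_a$. Vertices of $D$ may collide or stop being extreme, so we speak of the *extreme points*, *creases* and *faces* of $\Pi$. Since $c_e\ge\kappa_e>0$ on the rim, the triangles outside $D$ are still faces. The other faces form a disc $\mathcal C$ bounded by the rim, which we call the *cap*.

For a face $\Phi$ lying in the graph of an affine function $\ell_\Phi$, define $p_\Phi\in V$ by $(1,y,h)(p_\Phi)=\ell_\Phi(y)-h$. We identify a rim vertex $j$ with $\alpha_j$.

**Lemma 4.5.** *Let $\Phi$ be a face of $\mathcal C$ containing $j\in J$. If $a\ne j$ is a vertex of $D$ with $\alpha_a\in\Phi$, then $\alpha_a(w_j)\le0$. An extreme point $m$ of $\Phi$ with $m(w_j)=0$ is adjacent to $j$ in $\Phi$.*

*Proof.* Before the limit, evaluation on $w_j$ is nonpositive on the link of $j$ in $D$, and every path from $j$ to $a$ in $D$ meets this link. The segment $[\alpha_j,\alpha_a]$ is a uniform limit of such paths, so it contains a point where the evaluation is nonpositive. This gives the first claim. If $jm$ were a diagonal, it would cross a segment joining two other extreme points of $\Phi$, which would force $m(w_j)<0$. ∎

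Call $(m,j)$ a *contact* if $m$ is an extreme point interior to $\mathcal C$, lies on a face containing $j\in J$, and satisfies $m(w_j)=0$. Then $mj$ is a crease.

**Lemma 4.6.** *There exist $j_*\in J$, forms $\beta_m$ for the extreme points, and vectors $\dot p_\Phi$ for the faces, vanishing on the rim and outside the cap, such that:*

1. *$\beta_m(p_\Phi)+m(\dot p_\Phi)=0$ whenever $m\in\Phi$;*
2. *$\dot p_\Phi\ge0$ on $\Phi$ whenever $\Phi$ contains a rim edge;*
3. *$\beta_m(w_j)\le0$ whenever $m$ and $j\in J$ lie on a face of $\mathcal C$. For $j=j_*$, equality implies $m(u_j)=0$.*

*Proof.* **Step 1: a minimal chord.** Choose $j_r,j_s$ on a common face of $\mathcal C$, with $s-r\ge2$ minimal. The pair $j_1,j_n$ shows that this is possible. Put $j_*=j_{r+1}$.

If a face contains three of $j_r,\dots,j_s$, then $s=r+2$ and it is the only face of $\mathcal C$ at $j_*$. As $u_{j_*}$ vanishes on it, the zero deformation works.

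Otherwise the *chord* $[j_r,j_s]$ and the path $j_r,\dots,j_s$ bound a disc $\mathcal C'\subset\mathcal C$. Let $\Phi_0$ be its face along the chord. Every other face of $\mathcal C'$ meets the rim in at most a vertex or an edge. Call $\Phi_0$ *frozen* if the chord is one of its diagonals.

We look for a solution supported on $\mathcal C'$. Call $\dot p_\Phi$ *admissible* if it vanishes at the rim vertices of $\Phi$, is nonnegative on $\Phi$ when there are two of them, and is zero when $\Phi$ is frozen. It suffices to solve condition 1 with admissible $\dot p_\Phi$ and with $\beta_m(w_j)\le0$ at the contacts of $\mathcal C'$, strictly for $j=j_*$. Adding a large multiple of $m$ to each interior $\beta_m$ then gives condition 3.

**Step 2: the dual problem.** Suppose that there is no solution. By Farkas's lemma there are numbers $d_{m\Phi}$, for $m$ interior to $\mathcal C'$, and numbers $\lambda_{mj}\ge0$ at the contacts, with some $\lambda_{mj_*}>0$, such that
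$$\sum_\Phi d_{m\Phi}\,p_\Phi+\sum_j\lambda_{mj}w_j=0\quad\text{for each }m, \tag{6}$$
$$\sum_md_{m\Phi}\,m(\dot p_\Phi)\ge0\quad\text{for each admissible }\dot p_\Phi. \tag{7}$$

Consider a face that is not frozen and whose coefficients are not all zero. If it avoids the rim, (7) and (P) give four sign changes. If it meets the rim, some coefficient is positive, because some admissible vector is positive at all its interior extreme points. If it is a triangle meeting the rim, no coefficient is negative.

Fix $m$ for which (6) is nontrivial, and put $N=\{j:\lambda_{mj}>0\}$. The $p_\Phi$ with $\Phi\ni m$ are the vertices of a polygon in $\ker m$, whose sides are the neighbours of $m$. By Lemma 4.5, $w_j$ faces the side $j$. Moreover, a neighbour $b$ can satisfy $b(w_j)=0$ only if $mjb$ is a triangular face. Finally, $w_j$ is proportional to no $p_\Phi$, since it takes both signs on $\Pi$.

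**Step 3: relation (6) has a negative coefficient.** Otherwise $z=\sum\lambda_{mj}w_j$ is nonnegative on $\Pi$, and $|N|\ge2$ by (4).

Suppose first that $m$ has a neighbour outside $N$. Let $U$ be the set of interior extreme points of $\mathcal C'$ in contact with every $j\in N$. A neighbour $b\notin N$ of a point $m'\in U$ satisfies $b(w_j)\le0$ and $b(z)\ge0$. So $b(w_j)=0$ and $m'jb$ is a face for every $j\in N$. Hence $N=\{j,j'\}$.

The point $b$ is not on the rim, since by (4) both $bj$ and $bj'$ would have to be the chord. Thus $b\in U$. The component of $m$ in $U$ is therefore a cycle or a path, joined by triangles to both $j$ and $j'$. If it is a path, both ends lie on the unique face of $\mathcal C'$ containing $j$ and $j'$. In either case faces of the cap close up around $j$, which is impossible on the rim.

So $N$ is the set of all neighbours of $m$, and $N=\{j_r,\dots,j_s\}$. If $|N|\ge4$, apply (1) to the first four. The resulting form is nonpositive on every $w_j$ and negative on $w_{j_*}$, yet nonnegative on $z$. This is a contradiction.

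If $|N|=3$, then $z'=z-\lambda_{mj_*}w_{j_*}$ is positive on the chord, by (4). By Lemma 4.5, $z'$ is nonpositive at every other vertex of $D$ lying in $\Phi_0$. So the chord is a crease containing no other vertex, and it is therefore an edge of $K$. The 3-circuit $j_r,j_*,j_s$ encloses a vertex, and it is prismatic because $n\ge4$. This is excluded.

**Step 4: relation (6) has four sign changes.** Suppose that it has at most two. Its negative terms then lie on an arc $p_1,\dots,p_\ell$ that begins and ends with negative terms and contains no positive term.

If $\ell\ge2$, the form $\gamma$ of Lemma 2.1 is negative on all positive terms. Indeed, its equality case would make $p_1$ or $p_2$ correspond to a triangle meeting the rim, whose coefficient cannot be negative. So there is no positive term, which is absurd.

Let $\ell=1$ and $p_1=p_\Phi$, and let $b,b'$ be the neighbours of $m$ in $\Phi$. If neither is in $N$, the form $b+b'$ gives the same contradiction. Otherwise $\Phi$ is not a triangle, and a fourth extreme point of $\Phi$ restricts on $\ker m$ to a positive combination of $b$ and $b'$. This form is nonpositive on $w_b$ and $w_{b'}$ when they occur, by Lemma 4.5, and negative on the other positive terms.

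Hence (6) involves exactly $p_\Phi$, $w_b$ and $w_{b'}$. Then $bb'$ is a diagonal joining rim vertices, so $\Phi$ is frozen and $\{b,b'\}=\{j_r,j_s\}$. In this one exceptional case we replace the three coefficients by zero, which preserves all the requirements of Step 2.

**Step 5: Cauchy's lemma.** Form a plane graph whose vertices are the interior extreme points, the faces and the contacts of $\mathcal C'$, with one signed edge for each nonzero $d_{m\Phi}$ or $\lambda_{mj}$. Keep a component containing an edge $\lambda_{mj}$.

Call the contacts and the faces meeting the rim *peripheral*. They lie on the outer face and are pairwise non-adjacent. Each has a positive edge, except possibly $\Phi_0$. All other vertices have at least four sign changes.

If there are at least three peripheral vertices, join them cyclically by negative edges, and join them to a new vertex by positive edges. Only the new vertex and $\Phi_0$ can now have fewer than four changes, and $\Phi_0$ has at least two. If there are two peripheral vertices, join them by a negative edge. If there is one, do nothing. In every case $\sum(4-c_v)\le6$, contradicting Lemma 2.2. ∎

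### 4.7. Lifting the deformation

**Lemma 4.7.** *After a further extraction, there are bounded sequences $\omega_e$, nonnegative on the rim, and $\rho_a$, zero unless $a$ is interior to $D$, with the following property. The variation $\dot c_e=\omega_ec_e$ satisfies*
$$\dot\alpha_a+\rho_a\alpha_a\longrightarrow\beta_a:=\sum_m\pi_{am}\beta_m,$$
*where $\sum_m\pi_{am}m$ is some expression of $\lim\alpha_a$ as a convex combination of extreme points.*

*Proof.* **Step 1: the expected limits.** Subtract from $\dot p_\Phi$ a multiple of $p_\Phi$, so that it defines an affine function of $y$ alone. Choose weights $\pi_{am}$ depending only on the point $\lim\alpha_a$, and write
$$\beta_a=\rho_a\lim\alpha_a+(0,\psi_a,\eta_a).$$

The limit plane of a triangle $\Delta$ supports $\Pi$, so it is a convex combination of the $p_\Phi$. Choose one depending only on this plane, and let $\chi_\Delta$ be the gradient of the same combination of the $\dot p_\Phi$. If $a$ is a vertex of $\Delta$, every $m$ used for $a$ lies on every $\Phi$ used for $\Delta$. So Lemma 4.6(1) gives, in the limit,
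$$\eta_e=\langle\chi_\Delta,y_e\rangle+\langle g_\Delta,\psi_e\rangle\quad\text{for each side }e\text{ of }\Delta. \tag{8}$$
This holds for any choice of the weights $\pi_{am}$.

**Step 2: the choice of $\omega$.** Call an edge *visible* if $y_e$ and $g_e$ both have nonzero limits. Its conductance then has a finite positive limit. Subtracting (8) for its two triangles shows that there is a number $\omega_e$ with
$$c_e(\omega_ey_e+\psi_e)^\perp=\chi_e\quad\text{in the limit.}$$
On a rim edge, $\psi_e=0$ and the outer face is fixed, so $\omega_e\ge0$ by Lemma 4.6(2).

Call a vertex *anchored* if it is joined to some $o_i$ by edges whose conductances have nonzero limits, and *loose* otherwise. Only vertices interior to $D$ can be loose.

We have $c_ey_e\to0$ on every edge at a loose vertex. This is clear if the other end is anchored. For the other edges it follows by summing the harmonic equation (3) over the loose vertices where a coordinate of $y$ exceeds a given value. In particular, these edges are not visible.

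At each stage of the sequence, redefine $\rho$ on the loose vertices as the harmonic extension of its anchored values. Put $\omega_{ab}=\rho_a+\rho_b$ on the edges at loose vertices; this is an infinitesimal Doob transform. Put $\omega_e=0$ on the remaining edges.

**Step 3: anchored vertices.** Put $r_e=c_e(\omega_ey_e+\psi_e)^\perp-\chi_e$. We claim that $|r_e|^2/c_e\to0$. This is clear on visible edges. On the others, $c_e|y_e|^2=|g_e||y_e|\to0$. Moreover $\psi_e=0$ unless $c_e\to0$, and $\chi_e=0$ unless $c_e\to\infty$. This proves the claim.

Put $\zeta=\dot y-\psi$, which vanishes at the $o_i$. Differentiating (3) gives
$$c_e\zeta_e^\perp+r_e=(\dot g-\chi)_e. \tag{9}$$
Take the scalar product with $\zeta_e^\perp$ and sum over the edges. The right side contributes zero, since it telescopes around each inner vertex. Hence
$$\sum c_e|\zeta_e|^2\le\sum|r_e|^2/c_e\longrightarrow0,$$
and $\dot y_a\to\psi_a$ at anchored vertices.

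On an edge of nonzero limit length, $c_e$ is bounded, so (9) gives $\dot g_e\to\chi_e$. On every edge, $\dot g_e=c_e(\omega_ey_e+\dot y_e)^\perp$ is bounded. Indeed, $\sum_bc_{ab}(\dot y_b-\dot y_a)$ is bounded at inner vertices and $\dot y$ vanishes at the $o_i$, so summing over a superlevel or sublevel set bounds $c_e\dot y_e$.

**Step 4: loose vertices.** Put $\bar\alpha_a=(1,y_a)$. Differentiating (3), with our choice of $\omega$, shows that $\dot{\bar\alpha}+\rho\bar\alpha$ is harmonic at loose vertices, as is $\bar\alpha$. So both functions are averages, with the same weights $\nu_{ab}$, of their values at the anchored neighbours $b$ of the loose component of $a$. We may assume that these weights converge.

All triangles meeting this component have the same limit plane, because $g_e\to0$ on its edges. Thus $\alpha_a=\sum\nu_{ab}\alpha_b$ in the limit. Replace $\pi_{am}$ by $\sum_b\nu_{ab}\pi_{bm}$, and update $\psi_a$ and $\eta_a$. Now the first three coordinates of $\dot\alpha_a+\rho_a\alpha_a$ have the required limit at every vertex, and (8) still holds.

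**Step 5: heights.** Fix a triangle $\Delta_0$ outside $D$. Let $\Delta$ have a side of nonzero limit length. A segment from this side to $\Delta_0$ that avoids the limit vertices eventually crosses only edges of nonzero limit length. Hence $\dot g_\Delta-\dot g_{\Delta_0}\to\chi_\Delta$. For the other triangles this difference is bounded.

Differentiate $h_e=\langle g_\Delta,y_e\rangle$ and compare with (8). On every edge we obtain
$$\dot h_e-\eta_e-\langle\dot g_{\Delta_0},y_e\rangle\to0.$$
On the three outer edges $\dot h_e=\eta_e=0$, so $\dot g_{\Delta_0}\to0$. Therefore $\dot h_a\to\eta_a$ for all $a$. ∎

*End of the proof of Lemma 4.4.* Take $\dot c$ from Lemma 4.7, $\dot\kappa=0$, and $\dot v_j=(-\delta',0,0,0)$ with $\delta'>0$ small. Conditions (a) and (b) hold for large $k$, with a fixed constant $A$.

For a spoke $jl$ attaining the maximum in $\tau_j$, we have $\alpha_l(w_j)=0$. The derivative of $\alpha_l(v_j)/\alpha_l(u_j)$, multiplied by $\alpha_l(u_j)>0$, is therefore
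$$(\dot\alpha_l+\rho_l\alpha_l)(w_j)-\delta'-\tau_j\alpha_l(\dot u_j)\longrightarrow\beta_l(w_j)-\delta'.$$
The limit spoke lies in a face of $\mathcal C$, so $\beta_l(w_j)\le0$ by Lemma 4.6(3). Hence $\dot\tau_j<0$ for large $k$.

For $j=j_*$, either $\beta_l(w_j)<0$ or $\alpha_l(u_j)\to0$. After multiplying $(\beta,\dot p)$ by a large constant at the outset, we get $\dot\tau_{j_*}<-1$ for large $k$. So (c) holds too, contradicting the choice of the sequence. ∎

This completes the proofs of Lemma 4.3 and Proposition 4.1.

### 4.8. The gluing lemma

Let a hyperbolic prismatic 3-circuit $\Gamma=\{1,2,3\}$ cut $\mathcal G$ into $\mathcal G_1$ and $\mathcal G_2$. Let $X_\Gamma$ be the space of matrices $A=(\alpha_i(v_j))_{i,j\in\Gamma}$ up to positive diagonal conjugation. It is a point if $\Gamma$ has a right angle, and otherwise a line with coordinate $R_\Gamma$. Call a side of $\Gamma$ *trivial* if it consists of one face perpendicular to the three faces of $\Gamma$. The following is Marquis's construction [Mar10], in the generality we need.

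**Lemma 4.8.** *If neither side is trivial, then $X_{\mathcal G}\cong(X_{\mathcal G_1}\times_{X_\Gamma}X_{\mathcal G_2})\times\mathbb R$. If exactly one side is trivial, the same holds without the factor $\mathbb R$.*

*Proof.* We have
$$\det A=8-2(\mu_{12}+\mu_{23}+\mu_{31})-x_{12}x_{23}x_{31}-x_{21}x_{32}x_{13}.$$
This is at most its value for the symmetric matrix, which is negative because $\Gamma$ is hyperbolic. Since $\Gamma$ has at most one right angle, all cofactors are positive. So $A^{-1}$ has negative entries.

Choose a smooth family of representatives $A$ over $X_\Gamma$. Normalize $\alpha_i=e_i^*$, and let $v_i$ be the $i$-th column of $A$ followed by $0$. Let $N_1$ and $N_2$ be the spaces of normalized realizations of $\mathcal G_1$ and $\mathcal G_2$, with the vertex $\Gamma$ at $e_4$ and $-e_4$ respectively. The remaining freedom is the group $\mathbb R_{>0}$ that rescales $e_4$, so $X_{\mathcal G_i}=N_i/\mathbb R_{>0}$.

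Write any other form as $\alpha_s=(a,a_4)$ with $a\in\mathbb R^3$. From $aA\le0$ we see that $a$ is zero or has positive entries. If $a=0$, no other form on that side can be extreme, and the side is trivial. Hence every segment joining forms from opposite sides crosses the interior of the triangle $\alpha_1\alpha_2\alpha_3$. The two dual polytopes thus glue to a convex polytope with boundary $K$. Conversely, this triangle cuts the dual of any realization of $\mathcal G$ into two such polytopes. Therefore
$$X_{\mathcal G}=(N_1\times_{X_\Gamma}N_2)/\mathbb R_{>0}.$$

The group acts trivially on $N_i$ if side $i$ is trivial. Otherwise the function $|a_4|/a_1$, for one face of that side, identifies $N_i$ with $X_{\mathcal G_i}\times\mathbb R_{>0}$. ∎

*Proof of Theorem 3.1.* For a tetrahedron, the numbers $\log(x_{st}/x_{ts})$ identify the moduli space with the first real cohomology of the graph of acute edges of $K$. Each $R_\Gamma$ is a nonzero linear form on it. If the tetrahedron has a hyperbolic 3-circuit, the dimension is $e_+-2$ when the fourth face is perpendicular to the other three, and $e_+-3$ otherwise.

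We argue by induction on the number of blocks. The case of one block follows from Theorem 3.3, Proposition 4.1 and (N3).

In general, cut off a terminal block $\mathcal G_2$ along a circuit $\Gamma$. The remaining graph $\mathcal G_1$ has a vertex with angle sum less than $\pi$, so it is not an exceptional prism. Thus $X_{\mathcal G_1}$ is an acyclic manifold, by induction or by the tetrahedral case. The map $X_{\mathcal G_2}\to X_\Gamma$ is a submersion with acyclic fibres. By (N3) and Lemma 4.8, $X_{\mathcal G}$ is an acyclic manifold. Its dimension is $e_+-3$, because
$$\dim X_\Gamma=e_+(\Gamma)-2,\qquad e_+(\mathcal G)=e_+(\mathcal G_1)+e_+(\mathcal G_2)-e_+(\Gamma).\qquad∎$$

## 5. Examples

1. Take any simple polyhedron with $e$ edges, and give its edges angles $\pi/m$ with $m\ge4$. Truncate all vertices and put right angles on the new edges. By Andreev's theorem, the result is a compact hyperbolic Coxeter polyhedron. Its moduli space is acyclic of dimension $e-3$. In particular, all the divisible convex sets that Vinberg's method produces from it are deformations of hyperbolic space.

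2. For the dodecahedron with arbitrary acute angles, $X_{\mathcal G}$ is acyclic of dimension $27$.

3. Give ten pairwise disjoint edges of the dodecahedron acute angles, and the others right angles. Andreev's theorem shows that $X_{\mathcal G}$ is nonempty, and Theorem 3.3 shows that it is everywhere smooth of dimension $7$. Theorem 3.1 does not apply, and we do not determine its topology.

4. The right-angled cube has eight vertices with three right angles. The Euclidean cube realizes it, although $e_+-3<0$. So seven cannot be replaced by eight in Theorem 3.3.

5. For a triangular prism with acute angles whose prismatic 3-circuit is not hyperbolic, $X_{\mathcal G}$ has two components [Mar10]. So condition 1 of Theorem 3.1 cannot be dropped.
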